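\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Mat}{\mathbb M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The Hadwin--Shulman criterion]{A short proof of the Hadwin--Shulman criterion for tracial stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadwin and Shulman proved that a separable tracially nuclear $C^*$-algebra is matricially tracially stable exactly when each of its traces is a limit of traces of $n$-dimensional representations, with $n$ running through all large integers, and that it is then stable with respect to all finite factors. We give a short proof from textbook facts. Necessity comes from rounding down multiplicities. Sufficiency comes from one estimate, which treats matrix algebras and $II_1$ factors together. No embedding, lifting or conjugacy theorem for hyperfinite algebras is invoked.
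\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A system of relations is called stable if its approximate solutions can be corrected to exact ones by small perturbations. Whether this is possible depends on how errors are measured. For example, Voiculescu \cite{V} found pairs of unitary matrices that almost commute in the operator norm and stay far from all commuting pairs. For the normalized Hilbert--Schmidt norm there are no such pairs \cite{HL}.

Hadwin and Shulman \cite{HS} studied stability for norms of the second kind as a lifting problem. A $C^*$-algebra is \emph{matricially tracially stable} when its homomorphisms into tracial ultraproducts of matrix algebras come from homomorphisms into the coordinates. Allowing all finite factors as coordinates gives \emph{$W^*$-factor tracial stability}. Their main theorem \cite[Theorem 3.10]{HS} describes both properties for \emph{tracially nuclear} algebras, those whose traces all generate hyperfinite von Neumann algebras.

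\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{For a separable unital tracially nuclear $C^*$-algebra $\A$ that has a tracial state, these conditions are equivalent:}
\begin{enumerate}
\item \textit{$\A$ is matricially tracially stable;}
\item \textit{each tracial state on $\A$ is the pointwise limit of the normalized traces of unital representations $\rho_n:\A\to\Mat_n$, defined for all sufficiently large $n$;}
\item \textit{$\A$ is $W^*$-factor tracially stable.}
\end{enumerate}
\medskip

Nuclear algebras are tracially nuclear by Connes' theorem \cite{C}. In particular the theorem yields the character criterion for Hilbert--Schmidt stability of amenable groups \cite{HS2}.

The proof of $(1)\Rightarrow(2)$ in \cite{HS} starts from embeddability of the trace, changes the ultrafilter, passes to convex combinations of matricial traces, and then rebuilds representations of every large dimension. The proof of (3) has two branches. For $II_1$ factors it quotes a lifting theorem of Hadwin and Li \cite[Theorem 4.10]{HL}. For matrices it quotes Hadwin's uniform conjugacy theorem for approximations of a hyperfinite tuple \cite{H}, together with Connes' theorem.

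Shorter arguments are known for some of these ingredients, and they are the closest work to ours. Atkinson \cite[Theorem 5.15]{A} handles $II_1$ factors by first mapping the algebra into each coordinate with exactly the right trace. Hadwin, Li, Liu and Shen \cite[Theorem 2]{HLLS} prove approximate unitary equivalence by conjugating on a finite-dimensional subalgebra. Variants of the criterion for groups appear in \cite[Theorem 4.9]{FGS} and \cite[Theorem 6.2]{DV}.

We keep the plan of \cite{HS} and \cite{A}, which is to match traces and then conjugate. The matrix-unit construction that we use to conjugate goes back to Murray and von Neumann, and we apply it as in \cite{HLLS}. The simplification is that three further stages can be deleted.

First, $II_1$ factors need no argument of their own. They contain matrix algebras of all sizes, so (2) already provides homomorphisms into them. We never embed a hyperfinite algebra into a coordinate, and so we need no induction along a tower of subalgebras.

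Second, conjugacy need not be made exact or uniform. We work with the distance from an approximate representation to the set of true ones. In the limit this is at most twice the error made in approximating the generators by any single finite-dimensional subalgebra; see (\ref{estimate}). Nearly closest representations then form a lifting.

Third, dimensions need not be adjusted afterwards. Rounding down multiplicities gives an explicit approximate representation in every dimension $n$, and nearly closest representations are the $\rho_n$ required in (2).

Section 1 lists the standard facts we use, and section 2 introduces the distance. The theorem is proved in section 3, which ends with the equivalent form given in \cite[Theorem 3.8]{HS}.

\section{Preliminaries}

Throughout, $\A$ is a separable unital $C^*$-algebra and $a_1,a_2,\ldots$ is a dense sequence in its unit ball. A \emph{trace} is a tracial state, and $\|x\|_2=\tau(x^*x)^{1/2}$ for the trace $\tau$ at hand. A \emph{homomorphism} is a unital $*$-homomorphism. We write $\Mat_n$ for the complex $n\times n$ matrices.

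\subsection{Ultraproducts}
As in \cite{HS}, every ultrafilter $\alpha$ on a set $I$ is assumed \emph{nontrivial}, meaning that it contains sets $S_1,S_2,\ldots$ with empty intersection. On $\mathbb N$ these are the free ultrafilters. The integers $m_i=\min\{n:i\notin S_n\}$ satisfy
\begin{equation}\label{mi}
\lim_{i\to\alpha}m_i=\infty .
\end{equation}
Given unital $C^*$-algebras $\M_i$ with traces, the \emph{tracial ultraproduct} $\prod^\alpha_{i\in I}\M_i$ is the algebra of bounded families $\{x_i\}$ modulo those with $\lim_{i\to\alpha}\|x_i\|_2=0$. The class of $\{x_i\}$ is written $\{x_i\}_\alpha$. A family defined only on a member of $\alpha$ is extended by zero.

\subsection{Background facts}
We use three standard facts, for which see \cite[Chapter V]{T} and, for the second, \cite{S}.

\begin{itemize}
\item[(F1)] A factor with a trace is finite. Its trace, denoted $\tr$, is unique, faithful and normal, and projections of equal trace are Murray--von Neumann equivalent. The factor is either a full matrix algebra or of type $II_1$. In the latter case it contains a unital copy of every $\Mat_n$.
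\item[(F2)] A tracial ultraproduct of finite factors is a finite factor, with $\tr(\{x_i\}_\alpha)=\lim_{i\to\alpha}\tr(x_i)$.
\item[(F3)] In a von Neumann algebra with a faithful normal trace, the $\|\cdot\|_2$-orthogonal projection $E_\F$ onto a finite-dimensional unital $*$-subalgebra $\F$ preserves adjoints and the trace, and is contractive in operator norm.
\end{itemize}

For a trace $\tau$ on $\A$ with GNS representation $\pi_\tau$, put $\N_\tau=\pi_\tau(\A)''$ and $\hat a=\pi_\tau(a)$. The cyclic vector defines a faithful normal trace on $\N_\tau$, also denoted $\tau$.

If $\pi$ is a homomorphism from $\A$ into a finite factor $\M$ and $\tr\circ\pi=\tau$, there is a trace-preserving homomorphism
\begin{equation}\label{extension}
\hat\pi:\N_\tau\to\M,\qquad \hat\pi(\hat a)=\pi(a).
\end{equation}
Indeed, $\pi(\A)''$ acts faithfully and normally on $L^2(\pi(\A)'',\tr)$. The vector $1$ is cyclic for $\A$ and induces $\tau$, so uniqueness of the GNS representation identifies $\pi(\A)''$ with $\N_\tau$.

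The algebra $\A$ is \emph{tracially nuclear} if every $\N_\tau$ is hyperfinite. All we use of hyperfiniteness is the existence of finite-dimensional unital $*$-subalgebras $\F_n\subseteq\N_\tau$, not necessarily nested, with
\begin{equation}\label{hyperfinite}
\|\hat a-E_{\F_n}(\hat a)\|_2\to0\qquad(a\in\A).
\end{equation}

\section{Tracial stability}

Let the $\M_i$ be finite factors. A homomorphism $\pi:\A\to\prod^\alpha_{i\in I}\M_i$ is \emph{approximately liftable} if there are homomorphisms $\pi_i:\A\to\M_i$, for $i$ in some member of $\alpha$, such that $\pi(a)=\{\pi_i(a)\}_\alpha$ for all $a$. We abbreviate this equality to $\pi=\{\pi_i\}_\alpha$. If every such $\pi$ is approximately liftable, $\A$ is \emph{$W^*$-factor tracially stable}. If this holds whenever the $\M_i$ are full matrix algebras, $\A$ is \emph{matricially tracially stable}.

Call a map $\theta$ from $\A$ to a finite factor \emph{contractive} if $\|\theta(a)\|\le\|a\|$ for all $a$. Linearity is not required. For contractive maps into the same factor, set
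\[
d(\theta,\rho)=\sum_{k=1}^\infty2^{-k}\|\theta(a_k)-\rho(a_k)\|_2,
\qquad
\delta(\theta)=\inf_{\rho\text{ a homomorphism}}d(\theta,\rho),
\]
where $\inf\varnothing=\infty$. The series converges uniformly, so
\begin{equation}\label{limit}
d(\{\theta_i\}_\alpha,\{\rho_i\}_\alpha)=\lim_{i\to\alpha}d(\theta_i,\rho_i).
\end{equation}
Each element of a $C^*$-quotient has a preimage of the same norm. Hence every homomorphism into the ultraproduct can be written as $\{\theta_i\}_\alpha$ with $\theta_i$ contractive. The next observation is a metric form of \cite[Lemma 2.2]{HS}.

\begin{lemma}\label{nearest}
A homomorphism $\pi=\{\theta_i\}_\alpha$, with each $\theta_i$ contractive, is approximately liftable if and only if $\lim_{i\to\alpha}\delta(\theta_i)=0$.
\end{lemma}

\begin{proof}
Necessity follows from (\ref{limit}). Conversely, the set of $i$ with $\delta(\theta_i)<\infty$ belongs to $\alpha$. For these $i$ choose homomorphisms $\pi_i$ with $d(\theta_i,\pi_i)\le\delta(\theta_i)+1/m_i$. By (\ref{mi}) and (\ref{limit}), the homomorphisms $\pi$ and $\{\pi_i\}_\alpha$ agree on every $a_k$, so they are equal.
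\end{proof}

\section{Matricial tracial stability}

Call a trace $\tau$ on $\A$ \emph{approximable} if there are an integer $n_0$ and homomorphisms $\rho_n:\A\to\Mat_n$, one for each $n\ge n_0$, such that $\tr(\rho_n(a))\to\tau(a)$ for all $a\in\A$.

\subsection{A necessary condition}

\begin{proposition}\label{necessary}
Suppose $\A$ is matricially tracially stable and $\tau$ is a trace with $\N_\tau$ hyperfinite. Then $\tau$ is approximable.
\end{proposition}

\begin{proof}
Take $\F_n$ as in (\ref{hyperfinite}). By starting the sequence with $\mathbb C1$ and repeating each term often enough, we can arrange that $\dim\F_n\le\sqrt n$.

Fix $n$, and write $\F_n=\bigoplus_s\Mat_{r_s}$ and $\tau(x)=\sum_st_s\Tr(x_s)$ for $x=\bigoplus_sx_s$. Here $\Tr$ is the unnormalized trace, so $\sum_st_sr_s=1$. Let $\iota_n(x)\in\Mat_n$ be block diagonal, with $\lfloor nt_s\rfloor$ copies of each $x_s$ followed by a zero block. The map $\iota_n$ is a possibly nonunital $*$-homomorphism, and
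\[
\tr(\iota_n(x))=\sum_s\frac{\lfloor nt_s\rfloor}{n}\Tr(x_s).
\]
Each weight $t_s$ has been lowered by at most $1/n$, and $\sum_sr_s\le\sqrt n$. Therefore
\[
\|\iota_n(x)\|_2\le\|x\|_2,\qquad|\tr(\iota_n(x))-\tau(x)|\le\|x\|/\sqrt n .
\]

Put $\theta_n(a)=\iota_n(E_{\F_n}(\hat a))$. By (F3) these maps are linear, $*$-preserving and contractive, and $\tr(\theta_n(a))\to\tau(a)$. In particular the projections $\theta_n(1)$ satisfy $\|1-\theta_n(1)\|_2\to0$. Also
\[
\|\theta_n(ab)-\theta_n(a)\theta_n(b)\|_2
\le\|E_{\F_n}(\hat a\hat b)-E_{\F_n}(\hat a)E_{\F_n}(\hat b)\|_2\to0,
\]
since multiplication is $\|\cdot\|_2$-continuous on bounded sets, so that both terms on the right tend to $\hat a\hat b$.

Thus $\{\theta_n\}_\alpha$ is a homomorphism for every free ultrafilter $\alpha$ on $\mathbb N$. Stability and Lemma \ref{nearest} give $\lim_{n\to\alpha}\delta(\theta_n)=0$ for every such $\alpha$, which means that $\delta(\theta_n)\to0$. So for all large $n$ there are homomorphisms $\rho_n:\A\to\Mat_n$ with $d(\theta_n,\rho_n)\to0$. As $|\tr(x)|\le\|x\|_2$, the states $\tr\circ\rho_n$ converge to $\tau$ on each $a_k$, and hence on $\A$.
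\end{proof}

\subsection{A sufficient condition}

\begin{proposition}\label{sufficient}
Suppose $\pi$ is a homomorphism from $\A$ into a tracial ultraproduct $\M=\prod^\alpha_{i\in I}\M_i$ of finite factors. If $\tau=\tr\circ\pi$ is approximable and $\N_\tau$ is hyperfinite, then $\pi$ is approximately liftable.
\end{proposition}

\begin{proof}
Let $n_i$ be the matrix size of $\M_i$ when $\M_i$ is finite-dimensional, and let $n_i=m_i$ otherwise. In either case we may regard $\Mat_{n_i}$ as a unital subalgebra of $\M_i$.

If $\lim_{i\to\alpha}n_i=n<\infty$, then (\ref{mi}) shows that $\M_i\cong\Mat_n$ on a member of $\alpha$. Compactness of the unit ball identifies $\M$ with the constant families in $\Mat_n$, and $\pi$ is its own lifting. We therefore assume $\lim_{i\to\alpha}n_i=\infty$. The representations $\rho_n$ approximating $\tau$ then define a homomorphism
\[
\rho=\{\rho_{n_i}\}_\alpha:\A\to\M,\qquad\tr\circ\rho=\tau .
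\]
Let $\hat\pi,\hat\rho:\N_\tau\to\M$ be as in (\ref{extension}).

Take any finite-dimensional unital $*$-subalgebra $\F\subseteq\N_\tau$, with matrix units $e^s_{jl}$, where $s$ labels the simple summands. The projections $\hat\rho(e^s_{11})$ and $\hat\pi(e^s_{11})$ have equal trace. By (F1) and (F2) they are the initial and final projections of a partial isometry $v_s\in\M$. Set
\[
u=\sum_{s,j}\hat\pi(e^s_{j1})\,v_s\,\hat\rho(e^s_{1j}).
\]
The $(s,j)$ term is a partial isometry from $\hat\rho(e^s_{jj})$ to $\hat\pi(e^s_{jj})$, so $u$ is unitary. Moreover
\[
u\,\hat\rho(e^s_{jl})=\hat\pi(e^s_{j1})\,v_s\,\hat\rho(e^s_{1l})=\hat\pi(e^s_{jl})\,u .
\]
Thus $\hat\pi$ and $u\hat\rho(\cdot)u^*$ are $\|\cdot\|_2$-isometries that agree on $\F$, and so
\[
\|\pi(a)-u\rho(a)u^*\|_2\le2\|\hat a-E_\F(\hat a)\|_2\qquad(a\in\A).
\]

Write $u=\exp(\sqrt{-1}\,h)$ with $h=h^*\in\M$. Lifting $h$ to a bounded self-adjoint family and exponentiating gives $u=\{u_i\}_\alpha$ with each $u_i$ unitary. Write also $\pi=\{\theta_i\}_\alpha$ with $\theta_i$ contractive. Each $u_i\rho_{n_i}(\cdot)u_i^*$ is a homomorphism into $\M_i$, so (\ref{limit}) yields
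\begin{equation}\label{estimate}
\lim_{i\to\alpha}\delta(\theta_i)\le d\big(\pi,u\rho(\cdot)u^*\big)
\le2\sum_{k=1}^\infty2^{-k}\|\hat a_k-E_\F(\hat a_k)\|_2 .
\end{equation}
The left side does not depend on $\F$, and by (\ref{hyperfinite}) the right side can be made arbitrarily small. Lemma \ref{nearest} now applies.
\end{proof}

\subsection{Tracially nuclear $C^*$-algebras}

\begin{theorem}[Hadwin--Shulman]\label{main}
For a separable unital tracially nuclear $C^*$-algebra $\A$ that has a trace, these conditions are equivalent:
\begin{enumerate}
\item $\A$ is matricially tracially stable;
\item every trace on $\A$ is approximable;
\item $\A$ is $W^*$-factor tracially stable.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{necessary} gives $(1)\Rightarrow(2)$, and Proposition \ref{sufficient} gives $(2)\Rightarrow(3)$. Full matrix algebras are finite factors, so $(3)\Rightarrow(1)$.
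\end{proof}

The criterion has a second form \cite[Theorem 3.8]{HS}, which in \cite{HS} is a step towards Theorem \ref{main}. We did not need it, but it follows by the padding idea of \cite[Lemma 3.7]{HS}.

\begin{corollary}
An algebra $\A$ as in Theorem \ref{main} satisfies conditions \textup{(1)--(3)} if and only if both of the following hold:
\begin{itemize}
\item[(a)] for some $n_0$, it has a unital representation of every dimension $n\ge n_0$;
\item[(b)] convex combinations of normalized traces of its unital finite-dimensional representations are weak$^*$ dense in the set of all traces.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\A$ has a trace, (2) implies (a) and (b). For the converse, metrize the weak$^*$ topology on traces by $\sum_k2^{-k}|\tau(a_k)-\tau'(a_k)|$. For $n\ge n_0$ let $f_n(\tau)$ be the distance from $\tau$ to the normalized traces of $n$-dimensional unital representations. Then $\tau$ is approximable exactly when $f_n(\tau)\to0$.

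The functions $f_n$ are $1$-Lipschitz. By (b) it therefore suffices to consider a finite convex combination $\tau=\sum_j\lambda_j\tr\circ\sigma_j$, where $\sigma_j$ has dimension $r_j$. In $\mathbb C^n$ take the direct sum of $\lfloor(n-n_0)\lambda_j/r_j\rfloor$ copies of each $\sigma_j$. Its complement has dimension between $n_0$ and $n_0+\sum_jr_j$, and by (a) it carries a unital representation. The normalized traces of the resulting representations on $\mathbb C^n$ converge to $\tau$.
\end{proof}

\end{document}
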